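\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\sd}{\mathsf d}
\newcommand{\one}{\mathbf 1}
\newcommand{\bnu}{\boldsymbol\nu}
\newcommand{\dgrad}{\bar\nabla}
\newcommand{\tr}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
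\newcommand{\Prob}{\mathscr P}

\title[Convexity of the entropy for stable-like processes]{Geodesic convexity of the entropy for stable-like jump processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a lower bound on the entropic Ricci curvature of every symmetric stable-like process of order $\alpha\in(0,2)$ on a closed manifold whose coefficient is H\"older continuous with exponent $\beta>\alpha/2$. The semigroup satisfies an Evolution Variational Inequality for the non-local transport distance, and the entropy is semiconvex along geodesics. The result fails for $\beta=\alpha/2$. It covers kernels whose Bakry--\'Emery curvature is not bounded below. We also obtain non-homogeneous kernels for which the entropy is strictly convex.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The heat flow is the gradient flow of the entropy in the Wasserstein space \cite{JKO}, and convexity of the entropy in this space expresses a lower bound on the Ricci curvature \cite{LV,St}. Jump processes require a different distance. It was constructed by Maas \cite{Ma} and Mielke \cite{Mi} for finite Markov chains, and by Erbar \cite{Er} for singular jump kernels on $\R^d$. For translation invariant kernels with a regular transition density, Erbar proved an Evolution Variational Inequality (EVI) and geodesic convexity of the entropy. He expected a similar result for suitable non-homogeneous kernels, and he asked for kernels with strictly convex entropy. He also suggested that this notion of curvature might suit some non-local operators better than the $\Gamma_2$-calculus of Bakry and \'Emery \cite{BE}.

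In this article we settle these three points for stable-like processes on closed manifolds. We show that the entropic curvature of such a process is always bounded below, provided that its coefficient has more than $\alpha/2$ H\"older derivatives, and that this threshold is optimal. In particular Lipschitz coefficients suffice for every order $\alpha<2$, although Ricci curvature involves two derivatives of a Riemannian metric.

\medskip

Let us recall what is known. Non-homogeneous jump processes have been identified as gradient flows in the weaker sense of an energy-dissipation balance, by Peletier, Rossi, Savar\'e and Tse \cite{PRST} for bounded kernels and by Warren \cite{Wa} and Hoeksema, Rossi and Tse \cite{HRT} for singular ones. These results give neither convexity nor contraction. Wirth \cite{Wi} showed for general Dirichlet forms that an EVI follows from a gradient estimate, which has to be verified in each case; see \cite{EF,MWZ} for finite graphs.

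Every finite reversible chain has a lower curvature bound \cite{Mi}, but the bound depends on the rates. Quantitative bounds come from commuting jumps \cite{EM}, from summing over squares and triangles \cite{EMT}, or from weak interaction criteria \cite{FM,EHMT}. For spatial birth-and-death dynamics there are EVIs in the Poisson case \cite{DHS} and under a Dobrushin condition \cite{EHS}. To our knowledge, the curvature bounds available so far for singular kernels all rest on an exact invariance. Without it the error terms are not small, and they are not absolutely integrable against the jump rates.

\subsection*{Main results}
Let $M$ be a closed connected Riemannian manifold of dimension $d\ge1$, with distance $\sd$ and normalized volume $m$. We fix finitely many charts. Each is identified with the ball $B_4\subset\R^d$ and extends to a neighbourhood of its closure, and the copies of $B_1$ cover $M$. Given $\alpha\in(0,2)$, we consider jump kernels
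\[
k(x,y)=a(x,y)\,\sd(x,y)^{-d-\alpha}\qquad\text{on }G=\{(x,y)\in M\times M:x\ne y\}.
\]

\begin{assumption}\label{ass}
The coefficient $a$ is symmetric, and for some $\beta\in(0,1]$ and $\Lambda\ge1$:
\begin{itemize}
\item[(A1)] $\Lambda^{-1}\le a\le\Lambda$;
\item[(A2)] $|a(x,y)-a(z,y)|\le\Lambda\,\big(\sd(x,z)/\sd(x,y)\big)^\beta$;
\item[(A3)] $|a(x+w,y+w)-a(x,y)|\le\Lambda|w|^\beta$ in each chart.
\end{itemize}
\end{assumption}

Every positive symmetric $a\in C^\beta(M\times M)$ qualifies. The coefficient may also depend on the direction of the jump. The kernel of the fractional Laplace--Beltrami operator $-(-\Delta_M)^{\alpha/2}$ qualifies with $\beta=1$, by standard kernel estimates (see \cite{Se,CFS}).

We write $\dgrad f(x,y)=f(y)-f(x)$. Let $\cL$ be the generator and $P_t$ the semigroup of the Dirichlet form
\[
\cE(f)=\frac12\iint|\dgrad f|^2k\,\dd m\,\dd m,\qquad \cF=\{f\in L^2(m):\cE(f)<\infty\}=H^{\alpha/2}(M).
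\]
The entropy of $\mu\in\Prob(M)$ is $\cH(\mu)=\int\rho\log\rho\,\dd m$ if $\mu=\rho m$, and $+\infty$ otherwise.

\subsubsection*{Gradient flow and geodesic convexity}
We recall the distance of \cite{Er}. Let $\theta(r,s)=\int_0^1r^{1-t}s^t\,\dd t$ be the logarithmic mean. For $\mu\in\Prob(M)$ put $\mu^1=k\,\mu\otimes m$ and $\mu^2=k\,m\otimes\mu$. The action of a signed Radon measure $\bnu$ on $G$ is
\[
\cA(\mu,\bnu)=\frac12\int_G\Big|\frac{\dd\bnu}{\dd\lambda}\Big|^2\,
\theta\Big(\frac{\dd\mu^1}{\dd\lambda},\frac{\dd\mu^2}{\dd\lambda}\Big)^{-1}\dd\lambda ,
\]
where $\lambda$ is any dominating measure. Then $\cW(\mu_0,\mu_1)^2$ is the infimum of $\int_0^1\cA(\mu_s,\bnu_s)\,\dd s$ over weakly continuous curves from $\mu_0$ to $\mu_1$ that satisfy, in the sense of distributions,
\[
\frac{\dd}{\dd s}\int\phi\,\dd\mu_s=\frac12\int_G\dgrad\phi\,\dd\bnu_s\qquad\forall\phi\in C^\infty(M).
\]
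The space $(\Prob(M),\cW)$ is compact and geodesic, see Lemma \ref{lem:top}.

\begin{theorem}\label{thm:main}
Let Assumption \ref{ass} hold with $\beta>\alpha/2$. There is $K\in\R$, depending only on $M$ with its charts and on $\alpha,\beta,\Lambda$, such that for all $\mu,\mu'\in\Prob(M)$ and $t>0$
\begin{equation}\label{eq:EVI}
\frac12\frac{\dd^+}{\dd t}\cW^2(P_t\mu,\mu')+\frac K2\cW^2(P_t\mu,\mu')+\cH(P_t\mu)\le\cH(\mu').
\end{equation}
In particular
\begin{equation}\label{eq:contr}
\cW(P_t\mu,P_t\mu')\le e^{-Kt}\,\cW(\mu,\mu'),
\end{equation}
and along every constant speed geodesic $(\mu_s)_{s\in[0,1]}$ we have
\[
\cH(\mu_s)\le(1-s)\cH(\mu_0)+s\cH(\mu_1)-\frac K2s(1-s)\,\cW^2(\mu_0,\mu_1).
\]
\end{theorem}

Our estimate also gives strict convexity, on every closed manifold and for all small perturbations of the fractional Laplacian on a torus.

\begin{theorem}\label{thm:strict}
Let $k$ be as in Theorem \ref{thm:main}. The conclusions of that theorem hold with some $K>0$ for the following kernels:
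\begin{itemize}
\item[i)] $k+c$, for every sufficiently large constant $c$;
\item[ii)] $(1+g)k$, if $M$ is a flat torus, $k$ is translation invariant, and $g$ is symmetric with sufficiently small norm in $C^\beta(M\times M)$.
\end{itemize}
\end{theorem}

\subsubsection*{Optimality and comparison with the $\Gamma_2$-calculus}
Let $\Gamma(f,g)(x)=\frac12\int\dgrad f\,\dgrad g\,k\,\dd m(y)$ and $\Gamma(f)=\Gamma(f,f)$. In weak form, the Bakry--\'Emery condition with constant $K$ reads
\begin{equation}\label{eq:BE}
\frac12\int\Gamma(\psi)\cL\rho\,\dd m-\int\rho\,\Gamma(\psi,\cL\psi)\,\dd m\ge K\int\rho\,\Gamma(\psi)\,\dd m
\end{equation}
for smooth $\psi$ and smooth $\rho\ge0$.

\begin{theorem}\label{thm:sharp}
Let $M=\R^d/2\pi\mathbb Z^d$ and $\alpha\in(0,2)$.
\begin{itemize}
\item[i)] There is a positive symmetric $a\in C^{\alpha/2}(M\times M)$ for which \eqref{eq:contr}, and hence \eqref{eq:EVI}, fails for every $K\in\R$.
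\item[ii)] For $\alpha/2<\beta<\min(\alpha,1)$ there is a positive symmetric $a\in C^\beta(M\times M)$ for which \eqref{eq:BE} fails for every $K\in\R$, although Theorem \ref{thm:main} applies.
\end{itemize}
\end{theorem}

Let us describe the proof of Theorem \ref{thm:main}. The Hessian of the entropy is an integral over \emph{corners}, that is, pairs of jumps $x\to y$ and $x\to z$. The corners of a triangle or of a parallelogram add up to a non-negative quantity if they carry equal weights. We group corners into triangles when one jump is shorter than a high power of the other, and into parallelograms otherwise. The errors then involve the \emph{square} of the oscillation of $a$, which is integrable against $k$ when $2\beta>\alpha$.

The price is a term of the type $\int\Gamma(\sqrt\rho)\Gamma(\psi)$, where $\rho$ is the density and $\psi$ the velocity potential. The main step is to control it by a non-linear Hardy inequality in two jump variables (Proposition \ref{prop:hardy}). This inequality draws on the strict concavity of the logarithmic mean, which has no counterpart in \eqref{eq:BE}. Compactness of $M$ is used in the proof, and we make no claim for non-compact spaces.

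\subsection*{Organization of the paper}
Section \ref{sec:action} introduces the Hessian and the basic identity. Triangles and parallelograms are studied in Sections \ref{sec:tri} and \ref{sec:par}. In Section \ref{sec:bochner} we combine them into a Bochner inequality. Theorems \ref{thm:main} and \ref{thm:strict} are proved in Section \ref{sec:evi}, and Theorem \ref{thm:sharp} in Section \ref{sec:sharp}.

\section{The action along the semigroup}\label{sec:action}

In this section we fix notation and collect pointwise estimates. Integrals over powers of $M$ are taken with respect to $m$ in each variable. Given Borel functions $\rho>0$ and $\psi$, we write $\rho_x=\rho(x)$, $\sd_{xy}=\sd(x,y)$ and
\begin{gather*}
\psi_{xy}=\psi(y)-\psi(x),\qquad \ell_{xy}=\log(\rho_y/\rho_x),\qquad D_{xy}=|\ell_{xy}|,\qquad R_{xy}=\max(\rho_x,\rho_y),\\
\theta_{xy}=\theta(\rho_x,\rho_y),\qquad \partial_{xy}=\partial_1\theta(\rho_x,\rho_y)=\int_0^1(1-s)e^{s\ell_{xy}}\,\dd s .
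\end{gather*}
We also put $\tr t=\min(1,|t|)$. The integral formulas give $\partial_{xy}\rho_x+\partial_{yx}\rho_y=\theta_{xy}$ and, with a universal $c>0$,
\begin{equation}\label{eq:elem}
\frac{c\,R_{xy}}{1+D_{xy}}\le\theta_{xy}\le R_{xy},\qquad
\partial_{xy}\ge\frac{c}{1+D_{xy}},\qquad
\partial_{xy}+\partial_{yx}\ge c\,e^{D_{xy}/2}.
\end{equation}

For a symmetric kernel $q\ge0$ and a weight $W$ on $M^3$ we define
\begin{gather*}
A_q(\rho,\psi)=\frac12\iint q_{xy}\theta_{xy}\psi_{xy}^2,\qquad
\cB[W]=\iiint W(x;y,z)\,b(x;y,z),\\
b(x;y,z)=\partial_{xy}(\rho_z-\rho_x)\psi_{xy}^2+2\theta_{xy}\psi_{xy}\psi_{xz}.
\end{gather*}
Suppose that $q$, $\psi$ and $\log\rho$ are bounded, and let $P^q$ be the semigroup with jump kernel $q$. Differentiating and using the symmetry in $x,y$, we find
\begin{equation}\label{eq:deriv}
\frac{\dd}{\dd s}A_q(P^q_s\rho,P^q_{t-s}\psi)=\cB[q_{xy}q_{xz}],
\end{equation}
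where the right hand side is evaluated at $(P^q_s\rho,P^q_{t-s}\psi)$. Thus $\cB[q_{xy}q_{xz}]$ is twice the Hessian of the entropy computed in \cite{EM,Mi}.

Consider two oriented edges $e=(x,y)$ and $e'=(x',y')$. We set
\begin{gather*}
U=\psi_e,\qquad U'=\psi_{e'},\qquad H=U'-U,\qquad\sigma=\ell_{e'}-\ell_e,\\
\delta(e,e')=\partial_{xy}\rho_{x'}+\partial_{yx}\rho_{y'}-\theta_{e'},\\
\Pi(e,e')=\delta(e,e')U^2+\delta(e',e)U'^2+(\theta_e+\theta_{e'})H^2 .
\end{gather*}
Part i) of the next lemma is the computation behind the curvature bounds for commuting jumps in \cite{EM}, which go back to the Bochner method of \cite{CDP}.

\begin{lemma}\label{lem:pair}
There is a universal constant $C$ such that the following hold.
\begin{itemize}
\item[i)] $b(x;y,x')+b(y;x,y')+b(x';y',x)+b(y';x',y)=\Pi(e,e')\ge0$.
\item[ii)] $R_e\big(H^2+\tr\sigma^2(U^2+U'^2)\big)\le C(1+D_e)^2\,\Pi(e,e')$.
\item[iii)] With $R=\max(R_e,R_{e'})$ we have, for every $\lambda\ge1$,
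\[
R\big(H^2+\tr\sigma^2(U^2+U'^2)\big)\le C\lambda^2\Big(\Pi(e,e')+RU^2\one_{\{D_e>\lambda\}}+RU'^2\one_{\{D_{e'}>\lambda\}}\Big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Since $\psi_{yy'}-\psi_{xx'}=H$, the first two terms in i) add up to
\[
\big(\delta(e,e')+\theta_{e'}-\theta_e\big)U^2-2\theta_eUH .
\]
Adding the same expression with $e,e'$ exchanged gives the identity. Next,
\[
\delta(e',e)=\int_0^1\rho_x^{1-s}\rho_y^s\,\big[(1-s)e^{s\sigma}+se^{-(1-s)\sigma}-1\big]\,\dd s .
\]
The bracket is convex in $\sigma$ and vanishes to second order at $0$. On $[-1,1]$ its second derivative is at least $c\,s(1-s)$. Hence
\[
\delta(e',e)\ge c\,\tr\sigma^2R_e(1+D_e)^{-2}.
\]
This proves $\Pi\ge0$. Together with \eqref{eq:elem} and $U^2\le2U'^2+2H^2$ it gives ii).

For iii) we may assume $R=R_e$, and by ii) also $D_e>\lambda$. The left hand side is at most $3R(U^2+U'^2)$. So it remains to bound $RU'^2$ when $D_{e'}\le\lambda$. In this case
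\[
\delta(e',e)+\theta_e=\partial_{x'y'}\rho_x+\partial_{y'x'}\rho_y\ge cR/\lambda
\]
by \eqref{eq:elem}. Therefore $RU'^2\le C\lambda\big(\delta(e',e)U'^2+\theta_eH^2+\theta_eU^2\big)\le C\lambda(\Pi+RU^2)$.
\end{proof}

We will work with truncated kernels. \emph{Throughout Sections \ref{sec:tri}--\ref{sec:bochner}} we fix $\eps\in(0,1]$, put
\[
j(r)=\max(r,\eps)^{-d-\alpha},\qquad j_{xy}=j(\sd_{xy}),\qquad A=A_j(\rho,\psi),
\]
and assume that
\begin{equation}\label{eq:standing}
\int\rho\,\dd m=1,\qquad \sup\rho\le\eps^{-1}\inf\rho,\qquad\psi\text{ is bounded}.
\end{equation}
All integrals below are then finite. Constants $c,C>0$ never depend on $\eps$, $\rho$ or $\psi$. Note that $j_{xy}\ge c$. In a chart we write $j(h)=j(|h|)$, which is comparable to $j_{x,x+h}$.

\section{Estimates on triangles}\label{sec:tri}

Here we treat the corners in which one jump is much shorter than the other. Put
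\[
S(x;y,z)=b(x;y,z)+b(x;z,y),\qquad T(x,z;y)=S(x;y,z)+S(z;y,x).
\]
Lemma \ref{lem:pair} i) with $e=(x,y)$, $e'=(z,y)$ and a direct computation of $b(x;z,y)+b(z;x,y)$ give
\begin{equation}\label{eq:T}
T(x,z;y)=\Pi\big((x,y),(z,y)\big)+\big((\partial_{xz}+\partial_{zx})\rho_y+\theta_{xz}\big)\psi_{xz}^2\ge0 .
\end{equation}
For every bounded symmetric $q\ge0$ it follows that
\begin{equation}\label{eq:flat}
\cB[q_{xy}+q_{xz}]=\frac12\iiint q_{xz}T(x,z;y)\ge A_q(\rho,\psi).
\end{equation}
Our first coercive quantity is
\[
\cT=\iiint j_{xz}T(x,z;y).
\]
It controls the edges along which $\rho$ changes by a large factor.

\begin{lemma}\label{lem:steep}
For all $p\ge0$, $\eta\in(0,1]$ and $t>0$ we have
\begin{align}
\iint(1+R_{xy})(1+D_{xy})^p\psi_{xy}^2&\le C_p\,\cT,\label{eq:steep1}\\
\iint j_{xy}^{1-\eta}R_{xy}(1+D_{xy})^p\psi_{xy}^2&\le t\,\cT+C_{p,\eta,t}\,A.\label{eq:steep2}
\end{align}
\end{lemma}

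\begin{proof}
We drop the subscripts $xy$. Integrating \eqref{eq:T} over the third point and using \eqref{eq:elem} gives $\iint e^{D/2}\psi_{xy}^2\le C\cT$. For \eqref{eq:steep1} it thus suffices to consider edges with $\rho_x=R>C_1e^{D/4}$, where $C_1$ is a large constant.

Let $s=e^{-D/4d}$, which lies in $[\eps,1]$ by \eqref{eq:standing}. Markov's inequality gives $m\{\rho>R/3\}\le3s^d/C_1$. If $C_1$ is large, then $\rho_z\le R/3$ on at least half of the ball $B(x,s)$. For these $z$ we have $j_{xz}\ge s^{-d-\alpha}$, and $\tr\sigma=1$ for the edges $(x,y)$ and $(z,y)$. Lemma \ref{lem:pair} ii) yields
\[
\int j_{xz}T(x,z;y)\,\dd m(z)\ge c\,e^{\alpha D/4d}(1+D)^{-2}R\,\psi_{xy}^2,
\]
and \eqref{eq:steep1} follows.

To prove \eqref{eq:steep2}, let $L\ge1$. Where $(1+D)^{p+1}\le Lj^\eta$, the integrand is at most $CLj\theta\psi_{xy}^2$ by \eqref{eq:elem}. Elsewhere $j^{1-\eta}\le Cj\le CL^{-1/\eta}(1+D)^{(p+1)/\eta}$. Apply \eqref{eq:steep1} on this set and take $L$ large.
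\end{proof}

\begin{proposition}\label{prop:tri}
Let $\beta'>\alpha/2$, and let $W\ge0$ be a bounded weight with
\[
|W(x;y,z)-W(z;y,x)|\le C_0\,\sd_{xz}^{\beta'}j_{xz}.
\]
For every $t>0$ there is $C$, depending also on $t,\beta',C_0$, such that
\[
\iiint WS\ge-t\,\cT-CA .
\]
\end{proposition}

\begin{proof}
Write $U=\psi_{xy}$, $U'=\psi_{zy}$ and $V=\psi_{xz}=U-U'$, and let $\sigma=\log(\rho_x/\rho_z)$. Since $\partial_{xy}\rho_x\le\theta_{xy}$, we have
\[
S(x;y,z)\ge-R_{xy}\tr\sigma U^2-2R_{xy}|UV|-\theta_{xz}V^2+2\theta_{xz}UV .
\]
By Lemma \ref{lem:pair} ii), the first two terms are at least $-C(1+D_{xy})\sqrt{R_{xy}}\,|U|\sqrt T$. The same bound holds for the last term if $\rho_z\le\rho_x$. If $\rho_z>\rho_x$, then
\[
2\theta_{xz}UV\ge2\theta_{xz}U'V\ge-2\sqrt{R_{zy}}\,|U'|\sqrt T .
\]
Hence, for every $u>0$,
\begin{equation}\label{eq:Slow}
S(x;y,z)\ge-uT-\frac Cu\Big((1+D_{xy})^2R_{xy}U^2+R_{zy}U'^2\Big)-\theta_{xz}V^2 .
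\end{equation}

Let $\tilde W(x;y,z)=W(z;y,x)$. Exchanging $x$ and $z$ we get
\[
2\iiint WS=\iiint\min(W,\tilde W)\,T+2\iiint(W-\tilde W)_+S .
\]
We drop the first term. In the second we use \eqref{eq:Slow} with $u=t/(2C_0\sd_{xz}^{\beta'})$. Because $2\beta'>\alpha$, the integral $\int\sd_{xz}^{2\beta'}j_{xz}\,\dd m(z)$ is bounded. We obtain
\[
\iiint WS\ge-\frac t2\,\cT-C\iint(1+D_{xy})^2R_{xy}\psi_{xy}^2-CA .
\]
Now apply \eqref{eq:steep2} with $\eta=1$.
\end{proof}

\section{Estimates on parallelograms}\label{sec:par}

In this section we work in a chart. The parallelogram $(x;h,w)$ has the vertices
\[
x_1=x,\qquad x_2=x+h,\qquad x_3=x+h+w,\qquad x_4=x+w
\]
and the centre $o=x+(h+w)/2$. We use the indices $1,\dots,4$ in place of these points, and set
\begin{gather*}
U=\psi_{12},\quad U'=\psi_{43},\quad V=\psi_{14},\quad V'=\psi_{23},\quad H=U'-U=V'-V,\\
\sigma=\ell_{43}-\ell_{12}=\ell_{23}-\ell_{14},\qquad \tau=\max(\tr{\ell_{14}},\tr{\ell_{23}}),\qquad R=\max_l\rho_l .
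\end{gather*}
We also need the non-negative quantities $E$ and $Q$ given by
\[
E^2=R\big(H^2+\tr\sigma^2(U^2+U'^2)\big),\qquad Q^2=R\big(H^2+\tau^2(U^2+U'^2)\big).
\]
The four corners contribute
\[
b_1=b(x_1;x_2,x_4),\quad b_2=b(x_2;x_1,x_3),\quad b_3=b(x_3;x_4,x_2),\quad b_4=b(x_4;x_3,x_1).
\]
By Lemma \ref{lem:pair} their sum is $\Pi=\Pi\big((x_1,x_2),(x_4,x_3)\big)$. The two \emph{flips}
\[
(x;h,w)\mapsto(x+h;-h,w),\qquad(x;h,w)\mapsto(x+w;h,-w)
\]
preserve Lebesgue measure and the quantities $o,\Pi,E,Q$. Together they permute the corners transitively.

We first estimate the effect of unequal weights. Let $\alpha/2<\beta\le1$ and $\gamma=\beta-\alpha/2$.

\begin{lemma}\label{lem:corners}
Let $r=\max(|h|,|w|)\le1$, and let $F_1,\dots,F_4\ge0$ satisfy
\begin{equation}\label{eq:F}
\begin{gathered}
|F_1-F_2|+|F_3-F_4|\le C_0|h|^\beta,\qquad|F_1-F_4|+|F_2-F_3|\le C_0|w|^\beta,\\
|F_1-F_2+F_3-F_4|\le C_0|h|^\beta|w|^\beta .
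\end{gathered}
\end{equation}
Then, with $C$ depending only on $C_0$,
\[
\sum_lF_lb_l\ge-C\Big(r^\gamma Q^2+|w|^{\alpha+\gamma}(R_{12}U^2+R_{43}U'^2)+|h|^{\alpha+\gamma}(R_{14}V^2+R_{23}V'^2)\Big).
\]
\end{lemma}

\begin{proof}
After flips we may assume that $F_1$ is the smallest weight. Since $\Pi\ge0$, it suffices to bound $\sum_l(F_l-F_1)b_l$. For any numbers $y_l$ we have
\begin{equation}\label{eq:abel}
\sum_l(F_l-F_1)y_l=(F_2-F_1)(y_2+y_3)+(F_4-F_1)(y_3+y_4)+(F_1-F_2+F_3-F_4)y_3 .
\end{equation}
We split $b_l=p_l+n_l$, where
\begin{align*}
p_2&=\partial_{21}(\rho_3-\rho_2)U^2,&p_3&=\partial_{34}(\rho_2-\rho_3)U'^2,&p_4&=\partial_{43}(\rho_1-\rho_4)U'^2,\\
n_2&=-2\theta_{12}UV',&n_3&=2\theta_{34}U'V',&n_4&=-2\theta_{34}U'V .
\end{align*}
Put $\bar U=\sqrt R\,(|U|+|U'|)$ and $\bar V=\sqrt R\,(|V|+|V'|)$. Monotonicity and homogeneity of $\theta$ give $|\theta_{12}-\theta_{34}|\le R\tau$. Therefore
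\[
|n_2+n_3|\le CQ\bar V,\qquad|n_3+n_4|=2\theta_{34}|U'H|\le CQ\bar U,\qquad|n_3|\le2\bar U\bar V .
\]

If $\tau=1$, then $p_l\ge-R(U^2+U'^2)\ge-Q^2$. As $F_l\ge F_1$, this gives $\sum_l(F_l-F_1)p_l\ge-Cr^\beta Q^2$.

If $\tau<1$, then $|\rho_3-\rho_2|\le C\tau\min(\rho_2,\rho_3)$, and likewise for $\rho_1,\rho_4$. Hence $|p_l|\le C\tau\bar U^2\le CQ\bar U$. Moreover $|\log(\partial_{34}/\partial_{21})|\le|\sigma|\le2\tau$, so that
\[
|p_2+p_3|=|\rho_3-\rho_2|\,|\partial_{21}U^2-\partial_{34}U'^2|\le C\tau\big(\tau\bar U^2+\bar U\sqrt R\,|H|\big)\le CQ^2 .
\]

Using \eqref{eq:abel} we get in both cases
\begin{align*}
\sum_lF_lb_l&\ge-C\big(r^\beta Q^2+|w|^\beta Q\bar U+|h|^\beta Q\bar V+|h|^\beta|w|^\beta\bar U\bar V\big)\\
&\ge-C\big(r^\gamma Q^2+|w|^{\alpha+\gamma}\bar U^2+|h|^{\alpha+\gamma}\bar V^2\big).
\end{align*}
The last step is Young's inequality with $2\beta-\gamma=\alpha+\gamma$. Finally, $\bar U^2\le C(R_{12}U^2+R_{43}U'^2+RH^2)$, similarly for $\bar V^2$, and $RH^2\le Q^2$.
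\end{proof}

The error $Q$ contains the first difference $\tau$ of $\log\rho$, whereas $\Pi$ only controls the mixed second difference $\sigma$. To close this gap we study
\[
\Phi(x;h,w)=\big(\sqrt{\rho(x+w)}-\sqrt{\rho(x)}\big)_+\,|\psi(x+h)-\psi(x)| .
\]
Up to errors of the form $E$, doubling either side at least doubles $\Phi$.

\begin{lemma}\label{lem:double}
Whenever all the points involved lie in the chart,
\begin{align}
\Phi(x;h,w)&\le\tfrac12\Phi(x;2h,w)+E(x;h,w)+E(x+h;h,w-h),\label{eq:dh}\\
\Phi(x;h,w)&\le\tfrac12\Phi(x;h,2w)+4\sum_{p\in\{h-w,\,h,\,h+w\}}\big(E(x;p,w)+E(x+w;p-w,w)\big).\label{eq:dw}
\end{align}
\end{lemma}

\begin{proof}
We take $x=0$ and write $f=\sqrt\rho$ and $u=\psi(h)-\psi(0)$. Every parallelogram that appears as an argument of $E$ has $w$ as a vertex, so it satisfies $\sqrt R\ge f(w)$. The first claim now follows from
\[
2u=\psi(2h)-\psi(0)-H(0;h,w)+H(h;h,w-h).
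\]

For the second claim we may assume $f(w)>f(0)$. Let $\Sigma$ be the sum in \eqref{eq:dw}, and let $\varsigma=\log\big(\rho(0)\rho(2w)/\rho(w)^2\big)$. The inequality of arithmetic and geometric means gives
\[
f(w)-f(0)\le\tfrac12\big(f(2w)-f(0)\big)+f(w)(1-e^{\varsigma/4})\le\tfrac12\big(f(2w)-f(0)\big)_++f(w)\tr\varsigma .
\]
So we have to show that $f(w)\tr\varsigma|u|\le4\Sigma$.

Let $n(p)$ be the distance from $\psi(p)$ to the set $\{\psi(0),\psi(w)\}$. For every $p$ we have $\varsigma=\sigma(0;p,w)-\sigma(w;p-w,w)$. In these two parallelograms $U$ equals $\psi(p)-\psi(0)$ and $\psi(p)-\psi(w)$ respectively. Hence
\[
f(w)\tr\varsigma\,n(p)\le\Sigma\qquad\text{for }p\in\{h-w,h,h+w\}.
\]
Next put $v=\psi(w)-\psi(0)$ and $\Delta=H(0;h,w)+H(0;h-w,w)$, so that $f(w)|\Delta|\le\Sigma$. Since $\psi(h+w)-\psi(h-w)=2v+\Delta$, we have
\[
2|v|-|\Delta|\le n(h+w)+n(h-w)+|v| .
\]
Thus $|u|\le n(h)+|v|\le n(h)+n(h+w)+n(h-w)+|\Delta|$, which proves the claim.
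\end{proof}

We now integrate these inequalities. Fix a smooth $\zeta:\R^d\to[0,1]$ that equals $1$ on $B_2$ and is supported in $B_3$. Fix a smooth $\varphi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Let $r_1\in(0,1/10)$ be a radius depending only on $M$, to be specified in Section \ref{sec:bochner}, and put $\omega(h,w)=\varphi(|h|/r_1)\varphi(|w|/r_1)$. Our second coercive quantity is
\[
\cP=\sum_{\rm charts}\int\zeta(o)\,\omega(h,w)\,j(h)j(w)\,\Pi\;\dd x\,\dd h\,\dd w .
\]
For a parameter $\eta\in(0,1/2]$ we set
\[
\lambda(h,w)=\max\big(j(h),j(w)\big)^\eta,\qquad\kappa(h,w)=j(h)j(w)\,\lambda(h,w)^{-2}.
\]
The weight $\kappa$ is symmetric and non-increasing in $|h|$ and in $|w|$. It satisfies
\begin{equation}\label{eq:kappa}
\kappa(h,w)\le t^{d+\alpha}\kappa(th,w)\qquad\text{for }t\ge1 .
\end{equation}

\begin{proposition}[Hardy inequality]\label{prop:hardy}
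There is $r_2\in(0,r_1)$, depending only on $M$, such that for every $\eta\in(0,1/2]$
\[
\sum_{\rm charts}\int_{|h|,|w|\le r_2}\zeta(o)\,\kappa\,Q^2\;\dd x\,\dd h\,\dd w\le C_\eta(\cP+\cT).
\]
\end{proposition}

\begin{proof}
We first claim that
\begin{equation}\label{eq:Ebound}
\sum_{\rm charts}\int\zeta(o)\,\omega\,\kappa\,E^2\;\dd x\,\dd h\,\dd w\le C(\cP+\cT).
\end{equation}
Apply Lemma \ref{lem:pair} iii) with $\lambda=\lambda(h,w)\ge1$. The term $\Pi$ gives $C\cP$. On $\{D_{12}>\lambda\}$ we have $j(h)j(w)\le D_{12}^{2/\eta}$. Moreover $\int R\,\dd w\le C(1+R_{12})$, because $\rho$ has mass one. So the term containing $U^2$ is at most $C\cT$ by \eqref{eq:steep1}. The term containing $U'^2$ is the same after a flip. This proves \eqref{eq:Ebound}.

Next we estimate $\Phi$. Fix a chart and let $s=r_1/6$. Let $\|\cdot\|$ be the norm of $L^2(\kappa\,\dd x\,\dd h\,\dd w)$ on
\[
\Omega=\{x\in B_1,\ 0<|h|,|w|\le2s\}.
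\]
We define a function $Y\ge0$ on $\Omega$, extended by zero outside, as follows.
\begin{itemize}
\item If $\min(|h|,|w|)>s$, then $Y=\Phi$.
\item If $|h|\le s$ and $|h|<|w|$, then $Y$ is the sum of the $E$-terms in \eqref{eq:dh}.
\item If $|w|\le s$ and $|w|\le|h|$, then $Y$ is the sum of the $E$-terms in \eqref{eq:dw}.
\end{itemize}
In the first case $\kappa\le C$ and $\Phi^2\le\rho(x+w)U^2$. By \eqref{eq:steep1} this part contributes at most $C\cT$ to $\|Y\|^2$.

In the other two cases, each parallelogram arises from $(x;h,w)$ by an injective volume preserving linear map. This map keeps the shorter side and increases the length of the longer side by a factor of at most $3$. By \eqref{eq:kappa} and monotonicity, $\kappa(h,w)$ is at most $C$ times the weight of the new parallelogram. On the new parallelogram $\zeta(o)=\omega=1$. Thus \eqref{eq:Ebound} gives
\[
\|Y\|^2\le C(\cP+\cT).
\]

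Starting from a point of $\Omega$, we repeatedly double the shorter side until both sides are longer than $s$. This process stays in $\Omega$ and stops after finitely many steps. After $n$ steps the sides are $(2^ih,2^{n-i}w)$ for some $0\le i\le n$. Lemma \ref{lem:double} therefore yields
\[
\Phi(x;h,w)\le\sum_{n\ge0}2^{-n}\sum_{i=0}^nY(x;2^ih,2^{n-i}w).
\]
By \eqref{eq:kappa} and a change of variables, each dilate of $Y$ in the inner sum has norm at most $2^{\alpha n/2}\|Y\|$. Since $\alpha<2$,
\begin{equation}\label{eq:Phibound}
\|\Phi\|\le\sum_{n\ge0}(n+1)2^{-n(1-\alpha/2)}\|Y\|\le C(\cP+\cT)^{1/2}.
\end{equation}

Finally we pass to $Q$. After flips we may assume $R=\rho_4$. Then
\[
R\tr{\ell_{14}}^2\le C(\sqrt{\rho_4}-\sqrt{\rho_1})^2,\qquad\tau\le\tr{\ell_{14}}+\tr\sigma,\qquad U'^2\le2U^2+2H^2 ,
\]
and so $Q^2\le C(E^2+\Phi^2)$. In general, $Q^2$ is therefore bounded by $CE^2$ plus $C$ times the sum of $\Phi^2$ over the four corners. The $E$-part is covered by \eqref{eq:Ebound}.

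The function $\Phi$ depends only on the three points $x,x+h,x+w$ of $M$. Under a change of chart, $\kappa$ and Lebesgue measure change by bounded factors. If $r_2$ is small, every corner with $|h|,|w|\le r_2$ belongs to the set $\Omega$ of some chart. So \eqref{eq:Phibound} covers the $\Phi$-part.
\end{proof}

\section{A non-local Bochner inequality}\label{sec:bochner}

We are now in a position to bound the Hessian. With a view to Theorem \ref{thm:strict}, we allow weights that are slightly more general than $k_{xy}k_{xz}$.

\begin{definition}
A symmetric kernel $q$ is \emph{regular} if $|q_{xy}|\le Cj_{xy}$ and
\begin{align*}
|q_{xy}-q_{zy}|&\le C(\sd_{xz}/\sd_{xy})^\beta j_{xy}&&\text{whenever }\sd_{xz}\le\sd_{xy}/2,\\
|q_{x+w,y+w}-q_{xy}|&\le C|w|^\beta j_{xy}&&\text{in each chart}.
\end{align*}
A weight $W(x;y,z)$ is \emph{admissible} if it is symmetric in $y,z$, satisfies $W\ge c\,j_{xy}j_{xz}$, and is a finite sum of products $q_{xy}q'_{xz}$ of regular kernels.
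\end{definition}

Constant kernels are regular. So is $j$, because $\log j$ is a Lipschitz function of $\log r$ and a translation by $w$ in a chart changes $\log\sd$ by $O(|w|)$. Multiplication by a bounded symmetric function that satisfies (A2) and (A3) preserves regularity. All of this holds uniformly in $\eps$.

\begin{theorem}\label{thm:bochner}
Let $\alpha/2<\beta\le1$ and let $W$ be admissible. Under \eqref{eq:standing} we have
\[
\cB[W]\ge-CA .
\]
Here $C$ depends only on $M,\alpha,\beta$, on the number of summands in $W$ and on the constants in the definition above.
\end{theorem}

\begin{proof}
Recall that $\gamma=\beta-\alpha/2$. Fix $N\ge2(d+3)/\gamma$ and put $\eta=\gamma/(4N(d+2))$. For small $c_0>0$ the weight $W'=W-c_0(j_{xy}+j_{xz})$ is again admissible. By \eqref{eq:flat},
\begin{equation}\label{eq:first}
\cB[W]=\frac{c_0}2\,\cT+\cB[W'].
\end{equation}

\emph{Step 1: decomposition of the weight.}
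If $y,z$ lie in the $i$-th chart, let $\zeta_i(y,z)=\zeta((y+z)/2)$. Otherwise let $\zeta_i(y,z)=0$. On a neighbourhood of the diagonal these functions are smooth and $Z=\sum_i\zeta_i\ge1$. We choose $r_1$ so small that $(x+h,x+w)$ lies well inside this neighbourhood whenever $|h|,|w|\le3r_1$. For such corners, with $y=x+h$ and $z=x+w$, we define $F$ in each chart by
\[
\frac{W'(x;y,z)}{Z(y,z)}\,\dd m(x)\,\dd m(y)\,\dd m(z)=F(x;h,w)\,j(h)j(w)\,\dd x\,\dd h\,\dd w .
\]
Then $c_1\le F\le C$ for some $c_1>0$.

The values $F_1,\dots,F_4$ of $F$ at the corners of a parallelogram satisfy \eqref{eq:F}. Indeed, $F$ is a sum of products
\[
\frac{q_{xy}}{j(h)}\cdot\frac{q'_{xz}}{j(w)}\cdot f(x,y,z)
\]
with $f$ smooth and all factors bounded. The first factor is unchanged by the flip of $h$ and changes by $O(|w|^\beta)$ under the flip of $w$. For the second factor the roles are reversed. The corresponding differences of $f$ are $O(|h|)$ and $O(|w|)$, and its mixed difference is $O(|h||w|)$. The product rule for differences gives \eqref{eq:F}.

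For a radius $r_0\le r_2/2$, to be chosen in Step 2, let
\[
\chi(h,w)=\varphi\Big(\frac{|h|}{r_0}\Big)\varphi\Big(\frac{|w|}{r_0}\Big)\varphi\Big(\frac{|h|^N}{|w|}\Big)\varphi\Big(\frac{|w|^N}{|h|}\Big).
\]
We have $\chi\le\omega$ and $|\nabla_h\chi|\le C/|h|$. Define
\[
W^\Diamond=W'\sum_i\frac{\zeta_i}Z\Big(\chi+(\omega-\chi)\frac{c_1}F\Big),\qquad W^\triangle=W'-W^\Diamond .
\]
The $i$-th bracket is computed in the $i$-th chart and is zero for corners outside it. It takes values in $[0,1]$. Hence both weights are non-negative, and both are symmetric in $y,z$.

\emph{Step 2: parallelograms.}
The functions $\zeta_i=\zeta(o)$, $\omega$, $\chi$ and $j(h)j(w)$ are invariant under flips. Averaging over the four corners gives
\[
\cB[W^\Diamond]=\frac{c_1}4\,\cP+\frac14\sum_{\rm charts}\int\zeta(o)\,\chi\,j(h)j(w)\sum_l(F_l-c_1)b_l\;\dd x\,\dd h\,\dd w .
\]
We apply Lemma \ref{lem:corners} to the weights $F_l-c_1$. On the support of $\chi$ we have $r=\max(|h|,|w|)\le2r_0$ and $\min(|h|,|w|)\ge r^N/2$. By the choice of $\eta$, this implies $\lambda^2\le Cr^{-\gamma/2}$ and hence
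\[
r^\gamma j(h)j(w)\le Cr_0^{\gamma/2}\kappa .
\]
By Proposition \ref{prop:hardy}, the error term $r^\gamma Q^2$ contributes at most $Cr_0^{\gamma/2}(\cP+\cT)$, with $C$ independent of $r_0$.

The four remaining error terms have the same integral, by symmetry. Since
\[
j(h)\int_{|w|^N\le2|h|}|w|^{\alpha+\gamma}j(w)\,\dd w\le C|h|^{\gamma/N}j(h)\le Cj(h)^{1-\eta},
\]
they are controlled by \eqref{eq:steep2}. We fix $r_0$ small enough and conclude that
\begin{equation}\label{eq:second}
\cB[W^\Diamond]\ge-\frac{c_0}4\,\cT-CA .
\end{equation}
From now on constants may depend on $r_0$.

\emph{Step 3: triangles.}
Put $\hat W=W^\triangle\one_{\{\sd_{xz}<\sd_{xy}\}}$, so that $\cB[W^\triangle]=\iiint\hat WS$. We check the hypothesis of Proposition \ref{prop:tri} for $\hat W$, with $\beta'=\beta-\gamma/2>\alpha/2$.

The weight $W^\triangle$ vanishes on small corners for which $\chi=1$ in every chart with $\zeta_i\neq0$. Consequently
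\begin{equation}\label{eq:supp}
\hat W(x;y,z)\ne0\quad\Longrightarrow\quad\sd_{xz}\le C\sd_{xy}^N .
\end{equation}
Moreover, if $\sd_{xz}/\sd_{xy}$ is small enough, then
\begin{equation}\label{eq:reg}
|W^\triangle(x;y,z)-W^\triangle(z;y,x)|\le C(\sd_{xz}/\sd_{xy})^\beta j_{xy}j_{xz}.
\end{equation}
For $W'$ this estimate is immediate from regularity. In a chart, exchanging $x$ and $z$ replaces $(x;h,w)$ by $(x+w;h-w,-w)$. This changes each of $\zeta_i/Z$, $\omega$, $\chi$ and $1/F$ by $O((|w|/|h|)^\beta)$. So the estimate holds for $W^\Diamond$ too.

Let $s_0>0$ be a small constant. If $\sd_{xz}\ge s_0$, then $\hat W(x;y,z)$ and $\hat W(z;y,x)$ are both at most $Cj_{xz}$, and the hypothesis holds. Now let $\sd_{xz}<s_0$, and suppose that one of the two values, say the first, is non-zero. By \eqref{eq:supp}, $\sd_{xy}\ge c\,\sd_{xz}^{1/N}$, which is much larger than $\sd_{xz}$. So both indicator functions equal $1$, and \eqref{eq:reg} gives
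\[
|\hat W(x;y,z)-\hat W(z;y,x)|\le C\sd_{xz}^\beta\,\sd_{xy}^{-(d+3)}j_{xz}\le C\sd_{xz}^{\beta'}j_{xz}.
\]
Proposition \ref{prop:tri} now yields $\cB[W^\triangle]\ge-\frac{c_0}4\cT-CA$. Together with \eqref{eq:first} and \eqref{eq:second}, this proves the theorem.
\end{proof}

\section{The Evolution Variational Inequality}\label{sec:evi}

In this section we remove the truncation and prove Theorems \ref{thm:main} and \ref{thm:strict}. Let $k$ satisfy Assumption \ref{ass}. We use two known results.

The first is from \cite[Sections 2--4]{Er}. The action is convex and lower semicontinuous. The function $\cW$ is a weakly lower semicontinuous extended metric, and convergence in $\cW$ implies weak convergence. Measures at finite distance are joined by a minimizer with $\cA(\mu_s,\bnu_s)=\cW^2(\mu_0,\mu_1)$ for a.e.\ $s$, and this minimizer is a geodesic. These facts are stated in \cite{Er} for $\R^d$. The proofs apply to $M$, since $k$ is continuous on $G$ and $\sup_x\int_{B(x,r)}\sd_{xy}^2k_{xy}\,\dd m(y)\le Cr^{2-\alpha}$.

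The second is the theorem of Chen and Kumagai \cite{CK}, applied to $M$ embedded in a Euclidean space. It says that $P$ is a Feller semigroup with a continuous density, and that this density is comparable to $\min(t^{-d/\alpha},t\,\sd_{xy}^{-d-\alpha})$ for $t\le1$. In particular $P_t\mu$ has a continuous positive density, which depends continuously on $\mu$ in the uniform norm.

We begin with the topology of $\cW$; compare \cite{SW} for the Euclidean case.

\begin{lemma}\label{lem:top}
The distance $\cW$ is finite and metrizes weak convergence on $\Prob(M)$. Moreover $\cW(\mu,P_t\mu)\to0$ as $t\to0$, uniformly in $\mu$.
\end{lemma}

\begin{proof}
The curve $\rho_rm=P_r\mu$ solves the continuity equation with flux $-\dgrad\rho_r\,k\,m\otimes m$. Its action is $\cE(\rho_r,\log\rho_r)=-\frac{\dd}{\dd r}\cH(P_r\mu)$. For $t\le1$ this gives
\[
\cW^2(P_t\mu,P_{2t}\mu)\le t\,\cH(P_t\mu)\le Ct\log(2/t).
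\]
Summing over dyadic times and using lower semicontinuity proves the last claim.

Let $\rho,\rho'$ be bounded probability densities with $\rho,\rho'\ge\delta>0$. Linear interpolation with the flux $\dgrad(\rho'-\rho)\,m\otimes m$ gives $\cW(\rho m,\rho'm)\le C\delta^{-1/2}\|\rho-\rho'\|_{L^2}$. We apply this to the densities of $P_t\mu$ and $P_t\mu'$, and the remaining claims follow.
\end{proof}

The passage from a Bochner inequality to the EVI follows the Eulerian method of \cite{DS}, as in \cite{Er,Wi}. We include the argument because the kernel is rough.

\begin{proposition}\label{prop:evi}
Let $k^\eps\ge0$ be bounded symmetric kernels that increase to $k$ as $\eps\downarrow0$. Suppose that for all $\eps\in(0,1]$ and all $\rho,\psi$ as in \eqref{eq:standing}
\begin{equation}\label{eq:hyp}
\cB[k^\eps_{xy}k^\eps_{xz}]\ge2K\,A_{k^\eps}(\rho,\psi).
\end{equation}
Then \eqref{eq:EVI} holds.
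\end{proposition}

\begin{proof}
\emph{Step 1: gradient estimate.}
Let $\rho$ be a probability density with bounded logarithm, and let $\psi$ be smooth. For small $\eps$ the pair satisfies \eqref{eq:standing}, and the semigroup $P^\eps$ of $k^\eps$ preserves this condition. By \eqref{eq:deriv} and \eqref{eq:hyp},
\[
A_{k^\eps}(\rho,P^\eps_t\psi)\le e^{-2Kt}A_{k^\eps}(P^\eps_t\rho,\psi).
\]
The Dirichlet forms of $k^\eps$ increase to $(\cE,\cF)$. So $P^\eps_t\to P_t$ strongly in $L^2$, by the monotone convergence theorem for forms \cite{Si}. Along a subsequence, $P^\eps_t\rho$ and $P^\eps_t\psi$ converge a.e. Fatou's lemma on the left and dominated convergence on the right give
\begin{equation}\label{eq:GE}
A_k(\rho,P_t\psi)\le e^{-2Kt}A_k(P_t\rho,\psi).
\end{equation}

For $u\in L^2$ with mean zero, let $\|u\|_\rho=\sup\{\int u\phi\,\dd m:A_k(\rho,\phi)\le1\}$. Here $\phi$ may range over $C^\infty(M)$ or over $\cF$, since $A_k(\rho,\cdot)$ is comparable to $\cE$ and smooth functions are dense in $\cF$. This is a Hilbert norm. By the Riesz representation theorem, $\|u\|_\rho^2$ is the least action $\cA(\rho m,\bnu)$ among fluxes with $\frac12\int\dgrad\phi\,\dd\bnu=\int u\phi\,\dd m$ for all smooth $\phi$.

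By duality, \eqref{eq:GE} gives the first of the relations
\begin{equation}\label{eq:dual}
\|P_tu\|_{P_t\rho}\le e^{-Kt}\|u\|_\rho,\qquad\langle\cL\rho,u\rangle_\rho=-\int u\log\rho\,\dd m .
\end{equation}
The second holds for $\rho$ in the domain of $\cL$, because $\theta_{xy}\ell_{xy}=\rho_y-\rho_x$.

\emph{Step 2: regularization of geodesics.}
Let $\cH(\mu')<\infty$, and let $(\mu_s,\bnu_s)$ be a minimizer from $\mu_0=\mu'$ to $\mu_1=\mu$ with constant action. Choose smooth vector fields $X_1,\dots,X_n$ that span every tangent space. For $z\in\R^n$ let $\Theta_z=\exp(z_1X_1)\circ\dots\circ\exp(z_nX_n)$.

As $z\to0$, the Jacobian of $\Theta_z$ and the ratio $k(\Theta_zx,\Theta_zy)/k(x,y)$ tend to $1$ uniformly. For distant points the latter follows from (A2). For nearby points we have $\Theta_zy=y+w+O(|z||x-y|)$ in a chart, with $w=\Theta_zx-x$, and we use (A3) and (A2). By monotonicity and homogeneity of $\theta$, the push-forward by $\Theta_z$ therefore increases the action by a factor of at most $1+o(1)$.

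Let $\pi_\delta$ be a smooth probability measure supported in $\{|z|<\delta\}$, and put
\begin{align*}
\rho^\delta_s\,m&=(1-\delta)\int(\Theta_z)_*\mu_s\,\dd\pi_\delta(z)+\delta m,\\
\bnu^\delta_s&=(1-\delta)\int(\Theta_z\times\Theta_z)_*\bnu_s\,\dd\pi_\delta(z).
\end{align*}
This pair solves the continuity equation. Since $z\mapsto\Theta_zx$ is a submersion near $0$, the function $\rho^\delta_s-\delta$ is the integral of a smooth non-negative kernel against $\mu_s$. Hence $\log\rho^\delta_s$ is bounded, and $s\mapsto\rho^\delta_s$ is Lipschitz in $L^2$. Convexity of $\cA$ and of $\cH$ gives, as $\delta\to0$,
\begin{equation}\label{eq:regul}
\|\partial_s\rho^\delta_s\|^2_{\rho^\delta_s}\le(1+o(1))\,\cW^2(\mu,\mu'),\qquad\cH(\rho^\delta_0m)\le\cH(\mu')+o(1).
\end{equation}

\emph{Step 3: the inequality.}
Fix $t>0$ and let $\varrho_s=P_{st}\rho^\delta_s$. This curve is continuous in $L^2$ on $[0,1]$ and locally Lipschitz on $(0,1]$. It satisfies $\partial_s\varrho_s-t\cL\varrho_s=P_{st}\partial_s\rho^\delta_s$. We take the squared norm, drop the term $t^2\|\cL\varrho_s\|^2_{\varrho_s}$ and use \eqref{eq:dual}. The result is
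\[
\|\partial_s\varrho_s\|^2_{\varrho_s}+2t\,\partial_s\cH(\varrho_sm)\le e^{-2Kst}\|\partial_s\rho^\delta_s\|^2_{\rho^\delta_s}.
\]
Integrate in $s$ and let $\delta\to0$. By \eqref{eq:regul} and lower semicontinuity,
\[
\cW^2(P_t\mu,\mu')+2t\big(\cH(P_t\mu)-\cH(\mu')\big)\le\cW^2(\mu,\mu')\int_0^1e^{-2Kst}\,\dd s .
\]
The last integral is $1-Kt+O(t^2)$. Replace $\mu$ by $P_{t_0}\mu$, divide by $2t$ and let $t\to0$. This gives \eqref{eq:EVI} at time $t_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $k^\eps=aj$. The weight $k^\eps_{xy}k^\eps_{xz}$ is admissible uniformly in $\eps$, and $A\le\Lambda A_{k^\eps}$. So Theorem \ref{thm:bochner} gives \eqref{eq:hyp}, and Proposition \ref{prop:evi} gives \eqref{eq:EVI}. By Lemma \ref{lem:top}, $P$ is a $C^0$-semigroup on $(\Prob(M),\cW)$, and $\cH$ decreases along it. For such a semigroup, the EVI implies contraction and $K$-convexity along all geodesics \cite[Prop.~3.1, Thm.~3.2]{DS}.
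\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strict}]
For a bounded symmetric $q\ge0$ and $c>0$, formula \eqref{eq:flat} applied to $q+c/2$ gives
\begin{equation}\label{eq:add}
\cB[(q_{xy}+c)(q_{xz}+c)]\ge\cB[q_{xy}q_{xz}]+\frac c2A_{q+c}(\rho,\psi).
\end{equation}
With $q=k^\eps=aj$ we obtain \eqref{eq:hyp} for $k^\eps+c$, with the constant $c/4-|K|$. This proves i).

In case ii) we have $k^\eps\ge c$ for some $c>0$ independent of $\eps$. The kernel $q=k^\eps-c$ is translation invariant. Averaging over the corners of all parallelograms in the torus shows that $\cB[q_{xy}q_{xz}]\ge0$. By \eqref{eq:add}, $\cB[k^\eps_{xy}k^\eps_{xz}]\ge\frac c2A_{k^\eps}$. If $\|g\|_{C^\beta}\le\delta\le1/4$, then
\[
(1+g_{xy})(1+g_{xz})\,k^\eps_{xy}k^\eps_{xz}=(1-4\delta)\,k^\eps_{xy}k^\eps_{xz}+\delta W,
\]
where
\[
W=\Big(4+\frac{g_{xy}+g_{xz}+g_{xy}g_{xz}}\delta\Big)k^\eps_{xy}k^\eps_{xz}
\]
is admissible uniformly in $\eps$ and $\delta$. By Theorem \ref{thm:bochner}, the Hessian for $(1+g)k^\eps$ is at least $\big((1-4\delta)\frac c2-C\delta\big)A_{k^\eps}$. For small $\delta$ this gives \eqref{eq:hyp} with a positive constant.
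\end{proof}

\section{Optimality of the H\"older exponent}\label{sec:sharp}

We finish with the proof of Theorem \ref{thm:sharp}. Let $M=\R^d/2\pi\mathbb Z^d$ and $\alpha/2\le\beta<\min(\alpha,1)$. Let $k^0(x-y)$ be the kernel of $\cL^0=-(-\Delta)^{\alpha/2}$, which is the periodization of a multiple of $|h|^{-d-\alpha}$. With $e_i(x)=\cos(4^ix_1)$ we put
\[
g=C+\sum_{i\ge2}4^{-i\beta}e_i,\qquad k(x,y)=k^0(x-y)+g(x)+g(y),
\]
where $C$ is chosen so that $g\ge0$. The lacunary series $g$ belongs to $C^\beta(M)$, and its partial sums are bounded in $C^\beta(M)$. Hence $a=k\,\sd^{d+\alpha}$ is positive and belongs to $C^\beta(M\times M)$.

The operator $\cL-\cL^0$ is bounded on $C(M)$ and on $C^\beta(M)$. Smooth functions therefore belong to the domain of the Feller generator. Note also that $1+\beta>\alpha$, so that $|h|^{1+\beta}k^0(h)$ is integrable.

We take $\psi(x)=\cos x_1$. Then $\cL\psi\in C^\beta(M)$, and $\Gamma(\psi,\cL\psi)$ is bounded. Up to a trigonometric polynomial of degree two, $\Gamma(\psi)$ equals $\frac12g(x)(1+\frac12\cos2x_1)$. Consequently
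\begin{equation}\label{eq:fourier}
\int\Gamma(\psi)\,e_i\,\dd m=\tfrac14\,4^{-i\beta},\qquad\cL^0e_i=-4^{i\alpha}e_i\qquad(i\ge2).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:sharp} ii)]
Take $\rho=1+e_i$ in \eqref{eq:BE}. By \eqref{eq:fourier} the first term is $-\frac18\,4^{i(\alpha-\beta)}+O(1)$. The other terms remain bounded as $i\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp} i)]
Let $\beta=\alpha/2$, and suppose that \eqref{eq:contr} holds for some $K$. For a smooth positive probability density $\rho$ we put $A_0=A_k(\rho,\psi)$ and
\[
F(x)=\int\partial_{xy}\psi_{xy}^2k_{xy}\,\dd m(y),\qquad u(x)=-\,\mathrm{p.v.}\!\int\theta_{xy}\psi_{xy}k_{xy}\,\dd m(y).
\]
The function $F$ is continuous, $u$ is bounded, and $\int F\rho\,\dd m=\int u\psi\,\dd m=A_0$. We claim that
\begin{equation}\label{eq:nec}
\int F\,\cL\rho\,\dd m\ge2KA_0+2\int u\,\cL\psi\,\dd m .
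\end{equation}

The curve $\rho^s=\rho+su$ solves the continuity equation with the constant flux $\theta_{xy}\psi_{xy}k_{xy}\,m\otimes m$. Hence $\cW(\rho m,\rho^sm)\le(1+o(1))\,s\sqrt{A_0}$ as $s\downarrow0$. By concavity, $\theta(p,q)\le\partial_{xy}p+\partial_{yx}q$ for all $p,q\ge0$. The Cauchy--Schwarz inequality then gives, for all $\mu$ and $\bnu$,
\[
\frac12\int\dgrad\psi\,\dd\bnu\le\Big(\int F\,\dd\mu\Big)^{1/2}\cA(\mu,\bnu)^{1/2}.
\]
We integrate this along a minimizer from $P_t\rho$ to $P_t\rho^s$ and use \eqref{eq:contr}. As $s\downarrow0$, all points of this geodesic converge weakly to $P_t\rho$. Dividing by $s$, we obtain in the limit
\[
\int u\,P_t\psi\,\dd m\le e^{-Kt}\sqrt{A_0}\,\Big(\int F\,P_t\rho\,\dd m\Big)^{1/2}.
\]
Both sides equal $A_0$ at $t=0$. Comparing their derivatives at $t=0$ proves \eqref{eq:nec}.

Now choose $\rho=1+\delta\sum_{i=2}^n4^{-i\beta}e_i$ with a small $\delta>0$. Uniformly in $n$ we have $\|\rho-1\|_{C^\beta}\le C\delta$. Since $\theta_{xy}=\rho_x+O(\sd_{xy}^\beta)$ and $1+\beta>\alpha$, the function $u$ is bounded uniformly in $n$. So the right hand side of \eqref{eq:nec} is bounded, and so is $\int F(\cL-\cL^0)\rho\,\dd m$.

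We write
\[
F(x)-\Gamma(\psi)(x)=\int\big(\partial_{x,x+h}-\tfrac12\big)\,\psi_{x,x+h}^2\,k_{x,x+h}\,\dd m(h).
\]
As functions of $x$, the three factors have $C^\beta$-norms at most $C\delta$, $C|h|^2$ and $Ck^0(h)$. Thus $\|F-\Gamma(\psi)\|_{C^\beta}\le C\delta$, and the integral of $F-\Gamma(\psi)$ against $e_i$ is at most $C\delta\,4^{-i\beta}$ in absolute value. With \eqref{eq:fourier} and $2\beta=\alpha$ we arrive at
\[
\int F\,\cL^0\rho\,\dd m\le-\delta\Big(\frac14-C\delta\Big)\sum_{i=2}^n4^{i(\alpha-2\beta)}=-\delta\Big(\frac14-C\delta\Big)(n-1).
\]
For small $\delta$ this tends to $-\infty$ as $n\to\infty$, which contradicts \eqref{eq:nec}.
\end{proof}

\end{document}
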